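\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\tens}{\otimes}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cp}{{\cup}}
\newcommand{\ca}{{\cap}}
\newcommand{\sq}{\mathsf q}
\newcommand{\st}{\mathsf t}
\newcommand{\sx}{\mathsf x}
\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}
\newcommand{\cI}{\mathcal I}
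\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\title[Spherical functions of quantum symmetric superspaces]{Spherical functions of the classical quantum symmetric superspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For the quantum symmetric superspaces of types AI-II, AIII, BDI-CII and DIII-CI,
we identify the radial Casimir operator with a deformed Macdonald--Ruijsenaars
or Koornwinder operator and prove a Chevalley restriction theorem.
In type AI-II, the spherical functions of the simple polynomial modules
are the super Macdonald polynomials of Sergeev and Veselov.
\end{abstract}
\maketitle

\section{Introduction}

Macdonald and Koornwinder polynomials occur as zonal spherical functions
on quantum symmetric spaces. This was found for the classical series in
\cite{Nou96,NS95,NDS97} and extended by Letzter \cite{Let04} and
Schl\"osser \cite{Sch26}. Han settled the last case, FII \cite{Han26}.
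For symmetric superspaces at $q=1$, the radial Laplacians are deformed
Calogero--Moser operators \cite{Ser01,SV04,SV17}.
Sergeev and Veselov introduced their difference analogues in type $A$,
together with the super Macdonald polynomials \cite{SV04,SV09}.
Deformed Koornwinder operators are studied in \cite{FS14,Ata20}.
Quantum supersymmetric pairs have also been constructed
\cite{KY20,SW24,AMS24}. To our knowledge, the problem of computing
their radial operators and spherical functions has remained open.

We solve this problem, in every rank, for the four series
\[
\gl/\osp,\qquad \gl/(\gl\oplus\gl),\qquad
\osp/(\osp\oplus\osp),\qquad \osp/\gl
\]
listed in Table~\ref{tab:types}.
The radial Casimir operator is the deformed Macdonald--Ruijsenaars operator
in the first series and a deformed Koornwinder operator in the others.
The left and right coideal parameters are independent.
Toral restriction is injective, and its image contains the algebra of
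quasi-invariants. Equality holds under an explicit condition on the
parameters (Theorem~\ref{thm:main}).
In the first series this realizes all super Macdonald polynomials with
parameters $(q^4,q^2)$ as elementary spherical functions
(Corollary~\ref{cor:A}).

The coideals are defined by reflection matrices, as in \cite{NS95}.
Graded reflection matrices of this shape appear in \cite{AMS24,AM26}.
We prove the reflection equation in our conventions, for every ordering
of parities. We do not compare these coideals with the generators
of \cite{SW24}, and we do not treat exceptional superalgebras.

Our use of Levi invariants parallels \cite{Han26}. There, a radial operator with finite
translation support is recovered from a few spherical functions, which are
computed among the black Levi invariants of a tensor square.
Complete reducibility fails for supergroups, so Cartan projections are not
available. We use instead the spectral projections of one operator $\Pi$
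on the tensor square. The radial coefficients are the spectral weights
of $\Pi$, and its moments are restricted spherical functions.
On the Levi invariants, the moments satisfy a first-order recursion
in the rank. Operators like $\Pi$ occur in the two-boundary braid group
actions of \cite{JM11}. The product formula for the moments resembles
Nazarov's formula for the Brauer algebra \cite{Naz96}.

Section~\ref{sec:conventions} sets up the notation and states the theorem.
Section~\ref{sec:levi} describes the Levi invariants and verifies the
reflection equation. Section~\ref{sec:spectral} relates spherical
coefficients to $\Pi$, and Section~\ref{sec:moments} sums the moment series.
The theorem is proved in Section~\ref{sec:recovery} and applied to
elementary spherical functions in Section~\ref{sec:elementary}.

\section{Conventions, problem and main result}\label{sec:conventions}

The ground field is $\FF=\overline{\mathbb C(q)}$, and $z=q-q^{-1}$.
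Tensor products are those of superspaces, and $P$ is the signed flip.
Numerical subscripts on operators indicate tensor positions.

Fix $r=n+m\geq1$ and blocks $V_1,\dots,V_r$, of which $n$ are purely even
and $m$ purely odd, in any order. Their dimensions are given in
Table~\ref{tab:types}. In type AI-II, put $V_a=0$ for $a\leq0$.
In the other three types, called the \emph{BC types}, take
$V_{-a}\cong V_a$ and $V_0$ as in the table. Set
\[
V=\bigoplus_{a=-r}^rV_a,\qquad N=\sdim V,\qquad
N_0=\sdim V_0,\qquad \nu=q^{N_0}.
\]

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{lcccccc}
\toprule
type&$\mathfrak g$&$\dim V_a$&$\dim V_0$&$\mathfrak k$&$\tau$&$(\sq,\st)$\\
\midrule
AI-II&$\gl(V)$&$1|0$ or $0|2$&$0$&$\osp(n|2m)$&$q$&$(q^4,q^2)$\\
AIII&$\gl(V)$&$1|0$ or $0|1$&$i|j$&$\gl(n|m)\oplus\gl(n{+}i|m{+}j)$&$1$&$(q^2,q^2)$\\
BDI-CII&$\osp(V)$&$1|0$ or $0|2$&$i|2j$&$\osp(n|2m)\oplus\osp(n{+}i|2m{+}2j)$&$q$&$(q^4,q^2)$\\
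DIII-CI&$\osp(V)$&$2|0$ or $0|1$&$2i|0$, $i\leq1$&$\gl(2n{+}i|m)$&$-q^{-1}$&$(q^2,q^4)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The pairs $(\mathfrak g,\mathfrak k)$ and their parameters.}
\label{tab:types}
\end{table}

Choose an ordered homogeneous basis of $V$ refining the order of the blocks.
For $\osp(V)$, the form pairs the $i$th basis vector with the $i$th from
the end. Use the Borel subalgebra for which weights increase along the basis.
Let $\mathsf P$ be the lattice spanned by the weights of $V$.
A nonzero weight $\mu$ of $V$ has $(\mu,\mu)=1$ if it is even, and
$(\mu,\mu)=-1$ if it is odd.
Let $U=U_q(\mathfrak g)$, with torus $U^0=\FF[\mathsf P]$ and counit
$\epsilon$. Modules are finite-dimensional of type $1$, with weights
in $\mathsf P$. The black Levi subalgebra $U_X$ is generated by the Chevalley
generators of those simple roots whose root vectors preserve every $V_a$.

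For $\osp(V)$, put $W=V$, $W_a=V_a$ and $\rho=q^{1-N}$.
For $\gl(V)$, put $W=V\oplus V^*$, $W_a=V_a\oplus V_{-a}^*$ and $\rho=q^{-N}$.
Write $W_\pm=\bigoplus_{a>0}W_{\pm a}$.

We use two standard facts about the ribbon category of $U$-modules,
for which see \cite{Yam94} and \cite{LZZ20}.
First, the braidings are $c_{W,M}=PL^+$ and $c_{M,W}^{-1}=PL^-$, where
$L^\pm\in\End W\tens U$ are even and their entries generate $U$.
The diagonal part of $L^\pm$ acts on a tensor of weights $\mu,\mu'$ by
$q^{\pm(\mu,\mu')}$. Every other term changes the weight in $W$ by $\pm\eta$,
where $\eta$ is a nonzero sum of positive roots, and has entries in
$U^0U^\mp_{\mp\eta}$. For $T=c_{W,W}$, the Yang--Baxter equation gives
\begin{equation}\label{eq:RLL}
TL_1^+L_2^-=L_1^-L_2^+T.
\end{equation}
Second, the duality maps $\cp\in W\tens W$ and $\ca\colon W\tens W\to\FF$
satisfy the zigzag identities and
\begin{gather}
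T-T^{-1}=z(I-E),\qquad T\cp=\rho\cp,\qquad \ca T=\rho\ca,\label{eq:skein}\\
(\ca\tens1)T_2^{\pm1}=(1\tens\ca)T_1^{\mp1},\qquad
T_2^{\pm1}(\cp\tens1)=T_1^{\mp1}(1\tens\cp).\label{eq:slide}
\end{gather}
For $\osp(V)$, $I=1$ and $E=\cp\ca$.
For $\gl(V)$, $I$ is the projection onto $V^{\tens2}\oplus V^{*\tens2}$ and
$E=\cp''\ca'+\cp'\ca''$, where one and two primes mark the components
on $V\tens V^*$ and $V^*\tens V$.

Let $\cp_a$ be the component of $\cp$ in $W_a\tens W_{-a}$, and put
$\cp_\pm=\sum_{a>0}\cp_{\pm a}$.
Set $\cp_*=\cp_+$ in type AI-II and $\cp_*=\cp$ otherwise.
Set $\langle\,\cdot\,\rangle=\frac12\ca$ in type AIII and
$\langle\,\cdot\,\rangle=\ca$ otherwise. The Casimir element is
\[
C=\langle L_1^+L_2^-\cp_*\rangle\in U.
\]
It acts on each module as a composite of braidings and duality maps,
hence $U$-linearly.

Let $a>0$. Outside type AIII, the $U_X$-invariants of $W_{\pm a}^{\tens2}$
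form a line, on which $T$ acts by $\tau$.
Indeed, $T$ acts on the square of a basis vector by $q$ or $-q^{-1}$,
according to parity, and on the invariant of a two-dimensional block by
the other of these two numbers. Let $w_a$ span this line in $W_a^{\tens2}$.
In type AIII, put $w_a=e+Pe$ with $0\neq e\in V_a\tens V_{-a}^*$.
In all cases $w_a$ is a nondegenerate $U_X$-invariant tensor, and
$Tw_a=\tau w_a$. Let $\beta_a$ be its weight, and put
\[
\beta_{-a}=-\beta_a,\qquad\beta_0=0,\qquad
\sL=\bigoplus_{a>0}\mathbb Z\beta_a.
\]
Every weight of $W_a$ pairs with $\sL$ as $\beta_a/2$ does.
The equations $J_2w_a=\cp_a$ define a $U_X$-isomorphism
$J\colon W_+\to W_-$.

Fix $k\in\FF^\times$ and define a diagonal operator $\kappa$ on $W$ by
\[
\kappa=\begin{cases}
1&\text{(AI-II)},\\
\nu^{1/2}k\text{ on }V,\quad \nu^{1/2}k^{-1}\text{ on }V^*&\text{(AIII)},\\
\nu^{1/2}&\text{(BDI-CII)},\\
-k^{-1}\text{ on the first basis vector of }V_0,\quad k\text{ elsewhere}
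&\text{(DIII-CI)}.
\end{cases}
\]
Then $s=\kappa-\kappa^{-1}$ is scalar on $V$ and on $V^*$. Put
\begin{equation}\label{eq:K}
K|_{W_+}=J,\qquad K|_{W_0}=\kappa,\qquad K|_{W_-}=J^{-1}+s.
\end{equation}
Thus $K$ is even and $U_X$-linear, and $K-K^{-1}=s$.
At $q=k=1$, its centralizer in $\mathfrak g$ is the subalgebra $\mathfrak k$
of Table~\ref{tab:types}.
Define $\kappa',s',K'$ in the same way from a second parameter
$h\in\FF^\times$. Let $H$ be the transpose of $K'$, so that $H_1\cp=K_2'\cp$.

An even vector $v\in M$, or an even covector $\ell\in M^*$, is
\emph{spherical} if it is $U_X$-invariant, is supported on weights in $\sL$,
and satisfies, respectively,
\begin{equation}\label{eq:spherical}
(K_1L^+-L^-K_1)(1\tens v)=0,\qquad
(1\tens\ell)(H_1L^--L^+H_1)=0.
\end{equation}
These are the coideal conditions of \cite{NS95}.
Let $\cH\subset U^*$ be the set of coefficients $c_{\ell,v}(y)=\ell(yv)$
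with $\ell$ and $v$ spherical.
In type AI-II, let $\cH^+$ consist of the members of $\cH$ that are sums of
matrix coefficients of tensor powers of $V$. In the BC types, put $\cH^+=\cH$.
Define
\[
\Res c_{\ell,v}=\sum_\mu\ell(v_\mu)e^\mu\in\FF[\sL],\qquad
(C\triangleright\phi)(y)=\phi(yC).
\]

For $a\neq0$, put $(q_a,t_a)=(\sq,\st)$ if $V_{|a|}$ is even, and
$(q_a,t_a)=(\st^{-1},\sq^{-1})$ if it is odd. Then
\[
t_a=q^{2\sdim V_{|a|}},\qquad q_a=q^{(\beta_a,\beta_a)}=\tau^2t_a.
\]
Set
\begin{equation}\label{eq:alpha}
\alpha_a=(\rho\,t_a\cdots t_r)^{-1}\quad(1\leq a\leq r+1),\qquad
\alpha_{-a}=\rho\,t_{a+1}\cdots t_r\quad(0\leq a\leq r).
\end{equation}
The usual shift of the torus is absorbed into the coordinates
\[
y_a=\alpha_ae^{-\beta_a},\qquad x_a=t_a^{-1/2}y_a^{-1}\qquad(0<|a|\leq r).
\]
They satisfy $y_ay_{-a}=t_a^{-1}$ and $x_{-a}=x_a^{-1}$.
For $\delta\in\frac12\sL$, put $\sT_\delta e^\mu=q^{(\delta,\mu)}e^\mu$.
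The shift $\sT_a=\sT_{\beta_a}$ replaces $x_a$ by $q_ax_a$.

Let $\cI=\{1,\dots,r\}$ in type AI-II and $\cI=\{\pm1,\dots,\pm r\}$ otherwise.
Define
\begin{equation}\label{eq:D}
D=\sum_{a\in\cI}A_a(\sT_a-1),\qquad
A_a=(t_a-1)\,g_a\prod_{\substack{b\in\cI\\ b\neq\pm a}}
\frac{1-(t_at_b)^{1/2}x_a/x_b}{1-(t_a/t_b)^{1/2}x_a/x_b}.
\end{equation}
Here $g_a=1$ in type AI-II. In the BC types,
\[
g_a=\frac{\prod_{i=1}^4(1-\gamma_it_a^{1/2}x_a)}{(1-x_a^2)(1-q_ax_a^2)},
\]
where
\begin{equation}\label{eq:gamma}
(\gamma_1,\dots,\gamma_4)=\begin{cases}
\bigl(\nu k/h,\ \nu h/k,\ -kh,\ -(kh)^{-1}\bigr)&\text{(AIII)},\\
\bigl(\nu q,\ \nu q^{-1},\ -q,\ -q^{-1}\bigr)&\text{(BDI-CII)},\\
q^{-1}\bigl(\nu k/h,\ \nu h/k,\ -kh,\ -(kh)^{-1}\bigr)&\text{(DIII-CI)}.
\end{cases}
\end{equation}
In type AI-II, $D$ is $\st^{n-1}\sq^{-m}(\st-1)(1-\sq)$ times the deformed
Macdonald--Ruijsenaars operator $\mathcal M_{n,m;\sq,\st}$, written in the
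conventions of \cite{AHL21}. In the BC types, $D$ is the deformed Koornwinder
operator. For $m=0$ it is a multiple of Koornwinder's operator with
parameters $\gamma_i\st^{1/2}$.

Let $\Lambda^A$ be the algebra of polynomials $f(x_1,\dots,x_r)$ that are
symmetric in the variables of each parity and satisfy
\begin{equation}\label{eq:quasi}
\sT_af=\sT_bf\quad\text{on }y_a=y_b
\qquad(a,b>0\text{ of opposite parity}).
\end{equation}
In type AI-II, put $\Lambda=\Lambda^A$. In the BC types, let $\Lambda$ consist
of the Laurent polynomials that have these properties and are invariant
under each inversion $x_a\mapsto x_a^{-1}$.

The problem is to determine $\Res\cH^+$ and the operator induced by $C$.
In the BC types, one part of the answer uses the following condition:
\begin{equation}\label{eq:star}
\text{for each }a>0\text{ there is }\varepsilon\in\{\pm1\}\text{ with }
\gamma_it_a^{1/2}q_a^j\neq\varepsilon\quad(1\leq i\leq4,\ j\geq0).
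\end{equation}
In types AIII and DIII-CI, it holds for $k=h=1$ and for generic $k,h$.
In type BDI-CII, it holds unless $n\geq1$ and $N_0\in\{0,-2,-4,\dots\}$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For every $\phi\in\cH$,
\[
\Res(C\triangleright\phi)=\bigl(\rho z^{-1}D+\epsilon(C)\bigr)\Res\phi.
\]
\item[(ii)] The map $\Res\colon\cH\to\FF[\sL]$ is an injective algebra
homomorphism, and $\Res\cH^+\supseteq\Lambda$.
\item[(iii)] In type AI-II, and in the BC types under \eqref{eq:star},
$\Res\cH^+=\Lambda$.
\end{enumerate}
\end{theorem}

Part (iii) needs some hypothesis. For $\mathfrak g=\mathfrak{so}_2$ in type
BDI-CII, every one-dimensional module with weight in $\sL$ is spherical.
The proof of the theorem is completed in Section~\ref{sec:recovery}.

\section{Levi invariants and the reflection equation}\label{sec:levi}

For $e\in W_a\tens W_b$, the triangularity of $L^\pm$ gives
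$T^{\pm1}e\in\sum_{c\geq0}W_{b\mp c}\tens W_{a\pm c}$.
Let $T^0e$ be the component of $Te$ in $W_b\tens W_a$.
The remaining components are those of $(T-T^{-1})e$ with $c>0$, so
\eqref{eq:skein} yields
\begin{equation}\label{eq:block}
Te=T^0e+z\one_{a<b}Ie-z\sum_{c<b}(Ee)_c.
\end{equation}
Here $(Ee)_c$ is the component in $W_c\tens W_{-c}$, and $Ee=0$ unless $b=-a$.
The map $T^0$ is bijective. It equals $P$ when $|a|\neq|b|$, because the
weights of the two blocks then involve disjoint coordinates.

In type AIII, let $\mathcal C=\FF\times\FF$ act on the second factor of
$W\tens W$, by scalars on $V$ and $V^*$. Let $c\mapsto\bar c$ interchange
the two entries. In the other types, put $\mathcal C=\FF$ and $\bar c=c$.
We regard $s,s'$ as elements of $\mathcal C$, and write
$c^\circ=(c+\bar c)/2$. In type AIII, $Tc=\bar cT$ on
$V\tens V^*\oplus V^*\tens V$.

In type DIII-CI with $V_0\neq0$, we allow the coefficient $c$ of $\cp_0$ to be
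any diagonal operator on $V_0$. The bar again interchanges its entries.
Put $c^\natural=c^\circ$ in this case, and $c^\natural=\bar c$ otherwise.
Finally, put $\zeta=z$ for $\osp(V)$, $\zeta=0$ for $\gl(V)$, and
\[
d_a=(t_a-1)\alpha_a\quad(a\in\cI),\qquad d_0=\zeta+\alpha_0^{-1}-\alpha_0.
\]
In the BC types, $\alpha_0=q\nu^{-1}$ for $\osp(V)$ and $\alpha_0=\nu^{-1}$
for $\gl(V)$. In particular, $d_0=0$ there if $V_0=0$.

\begin{lemma}\label{lem:T}
For $a\in\cI$,
\begin{equation}\label{eq:Tcup}
z\langle c\cp_a\rangle=d_ac^\circ,\qquad
T\cp_a=\alpha_a\cp_{-a}+\zeta\one_{a<0}\cp_a-d_a\sum_{b<-a}\cp_b.
\end{equation}
In the BC types,
\begin{equation}\label{eq:Tzero}
z\langle c\cp_0\rangle=d_0c^\circ,\qquad
T(c\cp_0)=\alpha_0\bar c\,\cp_0-d_0c^\natural\cp_-.
\end{equation}
Moreover, $TK_2\cp_{-a}=\tau K_2\cp_{-a}$ for $a>0$.
\end{lemma}

\begin{proof}
For a weight $\mu$ of $W$, let $\cp^\mu$ be the component of $\cp$ whose first
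factor has weight $\mu$, and put $d^\mu=z\,\ca\cp^\mu$.
Let $\alpha^\mu$ be the coefficient of $\cp^{-\mu}$ in $T\cp^\mu$.
Its coefficient in $T^{-1}\cp^\mu$ is $q^{2(\mu,\mu)}\alpha^\mu$.
Hence \eqref{eq:skein} gives
\[
d^\mu=(q^{2(\mu,\mu)}-1)\alpha^\mu\qquad(\mu\neq0).
\]
Now compare the coefficients of $\cp^{-\mu}$ in $T^{\pm1}\cp=\rho^{\pm1}\cp$,
using triangularity as in \eqref{eq:block}.
For weights $\mu$ of $W_-$ and of $W_+$, respectively, we obtain
\[
\alpha^\mu=\rho+\sum_{\mu'<\mu}d^{\mu'},\qquad
q^{2(\mu,\mu)}\alpha^\mu=\rho^{-1}-\sum_{\mu'>\mu}d^{\mu'}.
\]
Here $\mu'$ runs over the weights of the summand $V$ or $V^*$ containing $\mu$.
These recursions telescope. In each summand, the $d^\mu$ of the block
$a\in\cI$ add up to $(t_a-1)\alpha_a$.
By \eqref{eq:skein}, all $d^\mu$ of a summand add up to $\zeta+\rho^{-1}-\rho$.
In the BC types this leaves $d_0$ for the middle block.

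Formula \eqref{eq:block} now determines $T\cp_a-T^0\cp_a$.
The component of $T\cp=\rho\cp$ in $W_{-a}\tens W_a$ gives
\[
T^0\cp_a=\Bigl(\rho-\zeta\one_{a>0}+\sum_{b<a}d_b\Bigr)\cp_{-a}
=\alpha_a\cp_{-a},
\]
where only $b>0$ occur in type AI-II.
In type DIII-CI, $T^0$ interchanges the lines through the two components
of $\cp_0$. So both weights of $V_0$ have $\alpha^\mu=\alpha_0$, and hence
the same $d^\mu$. This proves \eqref{eq:Tcup} and \eqref{eq:Tzero}.

The vector $K_2\cp_{-a}\in W_{-a}^{\tens2}$ is $U_X$-invariant, which gives
the last assertion outside type AIII. In type AIII, $\cp_{-a}$ is proportional
to $T^0\cp_a$, hence to $P\cp_a=J_1w_a$.
Thus $K_2\cp_{-a}$ is proportional to $(J\tens J)w_a$, on which $T=P=1$.
\end{proof}

\begin{lemma}\label{lem:crossing}
The operator $G=K_2TK_2$ satisfies $G\cp=\tau\cp$ and $\ca G=\tau\ca$.
\end{lemma}

\begin{proof}
Put $e=\sum_{a>0}(w_a+K_2\cp_{-a})$, so that $Te=\tau e$. By \eqref{eq:K},
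\[
K_2\cp=e+s\cp_++\kappa\cp_0,\qquad
K_2^{-1}\cp=e-s\cp_-+\kappa^{-1}\cp_0.
\]
In type AI-II both vectors equal $e$, so $TK_2\cp=\tau K_2^{-1}\cp$.
In the BC types, \eqref{eq:Tcup} gives $T\cp_+=\alpha_0^{-1}\cp_-$.
The same identity is therefore equivalent to
\begin{equation}\label{eq:kappa}
\alpha_0\kappa\bar\kappa=\tau\quad(\text{if }V_0\neq0),\qquad
\alpha_0^{-1}\bar s-d_0\kappa^\natural=-\tau s.
\end{equation}
The first equation is immediate from the definition of $\kappa$.
The second reads
\begin{align*}
\nu(\bar\kappa-\bar\kappa^{-1})-(\nu-\nu^{-1})\bar\kappa&=-s
&&\text{(AIII, where $\kappa\bar\kappa=\nu$)},\\
q^{-1}\nu s-(z+q^{-1}\nu-q\nu^{-1})\kappa&=-qs
&&\text{(BDI-CII, where $\kappa^2=\nu$)},\\
q^{N_0-1}s-\tfrac12N_0zs&=q^{-1}s&&\text{(DIII-CI, where $N_0=0,2$)},
\end{align*}
and each of these holds.
By \eqref{eq:slide}, both $TK_2\cp=\tau K_2^{-1}\cp$ and
$\ca K_2T=\tau\ca K_2^{-1}$ are equivalent to
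$(1\tens\ca)(T^{-1}\tens K)(1\tens\cp)=\tau K^{-1}$.
\end{proof}

\begin{proposition}\label{prop:RE}
On $W\tens W$,
\[
TK_2TK_2=K_2TK_2T,\qquad TH_1TH_1=H_1TH_1T.
\]
\end{proposition}

\begin{proof}
Transposition reverses products, fixes $T$, and sends $K'_2$ to $H_1$.
It therefore suffices to show that $Z=[T,G]=[TK_2T,K_2]$ vanishes.

The operator $K_2-K_2^{-1}=s$ commutes with $TK_2T$.
For $\gl(V)$, $G$ permutes the summands $V^{\tens2},V^{*\tens2}$ among
themselves, and likewise the two mixed summands.
By Lemma~\ref{lem:crossing}, $G$ thus commutes with $I$ and $E$ in every type,
hence with $T-T^{-1}$. It follows that
\[
ZK_2=-K_2^{-1}Z,\qquad ZT=-T^{-1}Z.
\]
So the kernel and the image of $Z$ are stable under $K_2$ and $T$.

Let $a,b\geq0$ be distinct. By \eqref{eq:block}, $G=(K\tens K)P$ on
$W_a\tens W_b$. Also $T=P+z\one_{a<b}I$ on both $W_a\tens W_b$ and
$W_{-b}\tens W_{-a}$. Hence $Z$ vanishes on $W_a\tens W_b$.

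For $a>0$, write $W_a^{\tens2}=\mathcal Cw_a\oplus O_a$.
In type AIII, $O_a=V_a^{\tens2}\oplus V_{-a}^{*\tens2}$.
Otherwise $O_a$ is zero or the three-dimensional simple $U_X$-submodule.
Define $O_{-a}$ in the same way.
Then $EK_2O_a=0$, so $GO_a\subseteq O_{-a}$.
Since $T$ acts on $O_a$ and $O_{-a}$ by the same scalar, $ZO_a=0$.
By Lemma~\ref{lem:T}, $Gw_a=K_2T\cp_a$ is an $\FF$-linear combination of the
$\tau$-eigenvectors $K_2\cp_{-b}$, $b>0$. Hence $Zw_a=0$.
As $Z$ commutes with $\mathcal C$, it vanishes on $W_a^{\tens2}$.

Apply $K_2$, then $T$, then $K_2$ to the subspaces obtained so far.
This shows that $\ker Z$ contains every $W_a\tens W_b$ with $(a,b)\neq(0,0)$.
For $e\in W_0^{\tens2}$, \eqref{eq:block} gives
\[
Ze\in[T^0,K_2T^0K_2]e+W_-\tens(W_+\oplus W_-).
\]
On $W_0^{\tens2}$, $T^0$ interchanges $K_1$ and $K_2$.
Indeed, either $\kappa$ is $U$-linear, or $V_0$ has dimension $2|0$ and
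$PT^0$ is diagonal. So the commutator is zero, and
$\operatorname{im}Z\subseteq W_-\tens(W_+\oplus W_-)$.

Let $y\in\operatorname{im}Z$. If $y$ had a nonzero component in $W_-\tens W_+$,
then $Ty$ would have one in $W_+\tens W_-$, by triangularity.
This is impossible, since $Ty\in\operatorname{im}Z$.
Thus $\operatorname{im}Z\subseteq W_-^{\tens2}$.
Applying this to $K_2y=J_2^{-1}y+sy$ gives $y=0$.
\end{proof}

\section{Spherical coefficients and spectral projections}\label{sec:spectral}

\begin{lemma}\label{lem:spherical}
Spherical vectors and covectors are preserved by direct sums, tensor products
and even $U$-linear maps. The vector $K_2\cp$ and the covector $\ca H_1$
are spherical.
\end{lemma}

\begin{proof}
On $W\tens M\tens M'$ we have $L^\pm=L_{13}^\pm L_{12}^\pm$.
Two applications of \eqref{eq:spherical} therefore give the assertion about
tensor products. Sums and linear maps are clear.

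The operators $K,H$ are $U_X$-linear, and their weight components have
weights in $\sL$. It remains to check \eqref{eq:spherical} for $M=W\tens W$.
Here $c_{W,M}=T_2T_1$ and $c_{M,W}^{-1}=T_2^{-1}T_1^{-1}$.
By \eqref{eq:slide}, the two conditions become
\begin{align*}
K_3T_2K_3T_2^{-1}(\cp\tens1)&=T_2^{-1}K_3T_2K_3(\cp\tens1),\\
(1\tens\ca)H_1T_1H_1T_1^{-1}&=(1\tens\ca)T_1^{-1}H_1T_1H_1.
\end{align*}
Both follow from Proposition~\ref{prop:RE}.
\end{proof}

Consequently $\cH$ and $\cH^+$ are $C$-stable algebras, and $\Res$ is a
homomorphism. Let $\sx$ act on vectors of weight $\mu$ by $e^\mu$, so that
$\Res c_{\ell,v}=\ell\sx v$. Over the fraction field $\FF(\sL)$, define
\begin{equation}\label{eq:Pi}
\widetilde H=\sx^{-1}H\sx,\qquad \Pi=K_2\widetilde H_1T,\qquad
\mathsf m_j=\langle\Pi^j\cp_*\rangle\quad(j\in\mathbb Z).
\end{equation}

\begin{proposition}\label{prop:spectral}
For each $y\in U$ there is a finite sum
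$\mathcal R_y=\sum_{\delta\in\frac12\sL}a_\delta\sT_\delta$, with
$a_\delta\in\FF(\sL)$, such that $\ell\sx yv=\mathcal R_y\Res c_{\ell,v}$
for all spherical $\ell,v$.
Every eigenvalue of $\Pi^2$ lies in $\FF^\times e^{-2\delta}$ for some
$\delta\in\frac12\sL$. If $P_\delta$ denotes the spectral projection for the
eigenvalues in $\FF^\times e^{-2\delta}$, one may take
\begin{equation}\label{eq:RadC}
\mathcal R_C=\sum_\delta\langle P_\delta\cp_*\rangle\sT_\delta.
\end{equation}
\end{proposition}

\begin{proof}
Put $f=\Res c_{\ell,v}$. For $\varepsilon\in\{+,-\}^j$, define an operator
on $W^{\tens j}$ by
\[
F^\varepsilon=(1\tens\ell\sx)L_1^{\varepsilon_1}\cdots
L_j^{\varepsilon_j}(1\tens v).
\]
Since $L^\pm$ commutes with $\sx\tens\sx$, the covector $\ell\sx$ satisfies
\eqref{eq:spherical} with $\widetilde H$ in place of $H$.
Together with \eqref{eq:RLL}, this gives
\begin{equation}\label{eq:moves}
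K_jF^{\cdots+}=F^{\cdots-}K_j,\qquad
T_iF^{\cdots+-\cdots}=F^{\cdots-+\cdots}T_i,\qquad
\widetilde H_1F^{-\cdots}=F^{+\cdots}\widetilde H_1.
\end{equation}
Thus every $F^\varepsilon$ is conjugate to $F=F^{+\cdots+}$ by an operator
independent of $\ell,v$. Moreover, $F$ commutes with
$\pi=\widetilde H_1T_1\cdots T_{j-1}K_j$.

For a sign sequence $\varepsilon$, give $W_{a_1}\tens\cdots\tens W_{a_j}$ the
degree $\delta=\frac12\sum_i\varepsilon_i\beta_{a_i}$ and the height
$\sum_i\varepsilon_ia_i$. Each of the three maps in \eqref{eq:moves} is the
sum of a map preserving the degree and a map strictly increasing the height.
For $K_j$ and $\widetilde H_1$ this follows from \eqref{eq:K} and its
transpose, and for $T_i$ from \eqref{eq:block}.
The degree-preserving part of $\widetilde H$ maps $W_{-a}$ to $W_a$, and is
$e^{-\beta_a}$ times a map defined over $\FF$.
In $\pi^j$, each tensor factor passes through $\widetilde H$ once.
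Hence $\pi^j$ is block triangular, and its diagonal block of degree $\delta$
is $e^{-2\delta}$ times an invertible matrix over $\FF$.

The operator $F$ is block triangular as well.
An off-diagonal entry of $L^+$ within one $W_a$ annihilates each $v_\mu$,
because $v_\mu$ is $U_X$-invariant. So the diagonal block of $F$ of degree
$\delta$ is the scalar
\[
\sum_\mu q^{(\delta,\mu)}\ell(v_\mu)e^\mu=\sT_\delta f.
\]

The sets $\FF^\times e^{-2\delta}$ are pairwise disjoint.
The sum of the generalized eigenspaces of $\pi^j$ for one such set therefore
maps isomorphically onto the degree-$\delta$ part of the associated graded
space for the height filtration. This sum is $F$-stable, so $F$ acts on it by
$\sT_\delta f$. Thus every entry of $F^\varepsilon$ is obtained from $f$ by
a fixed difference operator. The entries of $L^\pm$ generate $U$, which proves
the first assertion. For $j=2$, we have $F^{+-}=K_2FK_2^{-1}$ and
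$\Pi=K_2\pi K_2^{-1}$. Hence $F^{+-}=\sum_\delta(\sT_\delta f)P_\delta$,
and \eqref{eq:RadC} follows.
\end{proof}

\begin{lemma}\label{lem:momentspherical}
For $j\geq1$, the algebra $\Res\cH^+$ contains $\mathsf m_j$ in the BC types
and $\mathsf m_{-j}$ in type AI-II.
\end{lemma}

\begin{proof}
Consider the operators on $W^{\tens2}$ of the form
$(\ell\sx\tens1)\vartheta(1\tens v)$, where $v\in M$ and $\ell\in M'^*$ are
spherical and $\vartheta\colon W^{\tens2}\tens M\to M'\tens W^{\tens2}$
is even and $U$-linear. The product of the operators with data
$(\ell,\vartheta,v)$ and $(\ell',\vartheta',v')$ has data
\[
\bigl(\ell'\tens\ell,\ (1\tens\vartheta)(\vartheta'\tens1),\ v'\tens v\bigr).
\]
The operators $T^{\pm1}$, $K_2$ and $\widetilde H_1$ are of this form,
by Lemma~\ref{lem:spherical} and the zigzag identities
\[
K=(\ca\tens1)(1\tens K_2\cp),\qquad
\widetilde H=(\ca H_1\sx\tens1)(1\tens\cp).
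\]
Hence so is $\Pi^j$. Closing $\vartheta$ with $\cp_*$ and
$\langle\,\cdot\,\rangle$ gives a $U$-linear map $\vartheta_0\colon M\to M'$,
and $\mathsf m_j=\Res c_{\ell\vartheta_0,v}$.

In type AI-II, $\Pi^{-1}=T^{-1}\widetilde H_1K_2$ preserves $V\tens V^*$.
Only $K|_{V^*}$ is used there, so $K_2\cp$ may be replaced by its component
in $V^{\tens2}$. The same argument then realizes $\mathsf m_{-j}$ with
$M=V^{\tens2j}$.
\end{proof}

\section{The moment series}\label{sec:moments}

Put
\[
\Omega(u)=1-z\rho^{-1}\sum_{j\geq1}\mathsf m_ju^j,\qquad
R_a(u)=\frac{1-t_ay_au}{1-y_au}\quad(a\in\cI).
\]

\begin{proposition}\label{prop:moments}
In type AI-II, $\Omega=\prod_{a\in\cI}R_a$.
In the BC types, there is $\omega\in\FF(u)$, regular at $u=0$, such that
\begin{equation}\label{eq:Omega}
\Omega(u)+\rho^{-1}\omega(u)
=\frac{\prod_{i=1}^4(1-\gamma_iu)}{(1-u^2)(1-\tau^2u^2)}
\prod_{a\in\cI}R_a(u).
\end{equation}
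\end{proposition}

\begin{proof}
Write $\xi_a=e^{-\beta_a}$ and $Q=K_2\widetilde H_1$.
For $a>0$, put $w_{-a}=\xi_a^{-1}K_2\cp_{-a}$. Then $Tw_{\pm a}=\tau w_{\pm a}$.
The equation $H_1\cp=K_2'\cp$ gives
\[
\widetilde H_1\cp_{-a}=\xi_aw_a,\qquad
\widetilde H_1\cp_a=w_{-a}+s'\cp_a,\qquad
\widetilde H_1\cp_0=\kappa'\cp_0.
\]
Since $K_2$ commutes with $\widetilde H_1$ and $K_2^2=sK_2+1$, we obtain
\begin{equation}\label{eq:Q}
\begin{gathered}
Q\cp_{-a}=\xi_a\cp_a,\qquad
Q\cp_a=\xi_{-a}\cp_{-a}+s'w_a+sw_{-a}+ss'\cp_a,\\
Qw_a=w_{-a}+s'\cp_a,\qquad Qw_{-a}=w_a+s\cp_a,\qquad
Q\cp_0=\kappa\kappa'\cp_0.
\end{gathered}
\end{equation}
The series $\psi=\rho^{-1}\sum_{j\geq1}u^{j-1}\Pi^j\cp_*$ satisfies
\[
\psi=Q\chi,\qquad \chi=uT\psi+\rho^{-1}T\cp_*,\qquad
\Omega=1-uz\langle\psi\rangle.
\]
By Lemma~\ref{lem:T} and \eqref{eq:Q}, it is a combination of Levi invariants:
\[
\psi=\sum_ab_a\cp_a+\sum_{a\neq0}c_aw_a.
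\]
Put $S_a=1-u\sum_{i<a}d_ib_i^\circ$, so that $\Omega=S_{r+1}$.

In type AI-II, only the $b_a$ with $a>0$ occur, and $\rho^{-1}T\cp_*=\cp_-$.
The equation $\psi=Q\chi$ reads $b_a=\xi_a(u\alpha_ab_a+S_a)$.
Since $\xi_a\alpha_a=y_a$, this gives $S_{a+1}=R_aS_a$.
The first assertion follows from $S_1=1$.

Now consider the BC types, where $\rho^{-1}T\cp_*=\cp$.
Let $\chi_a$ be the coefficient of $\cp_a$ in $\chi$.
For $a<0$, we have
\[
b_a=\xi_a\chi_{-a},\qquad
\chi_{-a}=u\alpha_a\bar b_a+1-u\sum_{i<a}d_i\bar b_i.
\]
This system has a unique power series solution, which is therefore
bar-invariant. Hence, for $a>0$,
\begin{equation}\label{eq:negative}
\chi_a=\xi_ab_{-a}=\frac{S_{-a}}{1-y_{-a}u},\qquad
S_{1-a}=R_{-a}S_{-a},\qquad S_{-r}=1.
\end{equation}

If $V_0\neq0$, the middle equation is
$b_0=\kappa\kappa'(u\alpha_0\bar b_0+S_0)$.
Solving it with the first identity in \eqref{eq:kappa} gives
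\begin{equation}\label{eq:middle}
S_1=R_0S_0,\qquad
R_0=1-ud_0\,\frac{(\kappa\kappa')^\circ+\tau^2\alpha_0^{-1}u}{1-\tau^2u^2}.
\end{equation}
This also holds for $V_0=0$, where $d_0=0$.

For $a>0$, \eqref{eq:Q} gives
\begin{gather*}
c_a=\tau u\bar c_{-a}+s'\chi_a,\qquad c_{-a}=\tau u\bar c_a+s\chi_a,\\
b_a=\xi_a\chi_{-a}+\tau u(s'\bar c_a+s\bar c_{-a})+ss'\chi_a.
\end{gather*}
Eliminating $c_{\pm a}$ yields $b_a=\xi_a\chi_{-a}+\sigma\chi_a$, where
\[
\sigma=\frac{ss'(1+\tau^2u^2)+\tau u(s\bar s+s'\bar s')}{1-\tau^2u^2}.
\]
By Lemma~\ref{lem:T},
$\chi_{-a}^\circ=u\alpha_ab_a^\circ+u\zeta b_{-a}+S_a$. Therefore
\[
(1-y_au)\,b_a^\circ=\xi_aS_a+(\sigma^\circ+\zeta u)\chi_a.
\]
Put $\omega=u(\sigma^\circ+\zeta u)/(1-u^2)$. Since $y_ay_{-a}=t_a^{-1}$,
\[
R_aR_{-a}-t_a=\frac{(1-t_a)(1-u^2)}{(1-y_au)(1-y_{-a}u)}.
\]
With \eqref{eq:negative}, the last two displays give
\[
S_{a+1}=S_a-ud_ab_a^\circ=R_aS_a+\alpha_a\omega(R_aR_{-a}-t_a)S_{-a}.
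\]
As $\alpha_{a+1}=t_a\alpha_a$, this is the recursion
\[
S_{a+1}+\alpha_{a+1}\omega S_{-a}=R_a\bigl(S_a+\alpha_a\omega S_{1-a}\bigr).
\]
Iterate it from $a=1$ to $a=r$, and use \eqref{eq:negative},
\eqref{eq:middle}, $\alpha_1=\alpha_0^{-1}$ and $\alpha_{r+1}=\rho^{-1}$.
The result is
\[
\Omega+\rho^{-1}\omega=(R_0+\alpha_0^{-1}\omega)\prod_{a\in\cI}R_a.
\]

It remains to factor $(1-u^2)(1-\tau^2u^2)(R_0+\alpha_0^{-1}\omega)$,
which equals
\begin{equation}\label{eq:quartic}
\begin{aligned}
&(1-u^2)\Bigl[1-\tau^2u^2
-ud_0\bigl((\kappa\kappa')^\circ+\tau^2\alpha_0^{-1}u\bigr)\Bigr]\\
&\quad+\alpha_0^{-1}u\Bigl[(ss')^\circ(1+\tau^2u^2)
+\tau u(s\bar s+s'\bar s')+\zeta u(1-\tau^2u^2)\Bigr].
\end{aligned}
\end{equation}
Put $\mathsf a=kh+(kh)^{-1}$, $\mathsf b=k/h+h/k$ and $\mathsf n=\nu+\nu^{-1}$.
The constants are as follows.
\[
\begin{array}{lccccc}
\toprule
&\alpha_0^{-1}&d_0&(\kappa\kappa')^\circ&(ss')^\circ&s\bar s+s'\bar s'\\
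\midrule
\text{AIII}&\nu&\nu-\nu^{-1}&\nu\mathsf a/2&\mathsf{na}/2-\mathsf b&2\mathsf n-\mathsf{ab}\\
\text{BDI-CII}&\nu/q&z+\nu/q-q/\nu&\nu&\mathsf n-2&2\mathsf n-4\\
\text{DIII-CI},\ N_0=0&q^{-1}&0&kh&\mathsf a-\mathsf b&\mathsf{ab}-4\\
\text{DIII-CI},\ N_0=2&q&2z&\mathsf a/2&\mathsf a-\mathsf b&\mathsf{ab}-4\\
\bottomrule
\end{array}
\]
Substitution turns \eqref{eq:quartic} into
\begin{align*}
&(1+\mathsf au+u^2)(1-\nu\mathsf bu+\nu^2u^2)&&\text{(AIII)},\\
&(1+qu)(1+q^{-1}u)(1-\nu qu)(1-\nu q^{-1}u)&&\text{(BDI-CII)},\\
&(1+q^{-1}\mathsf au+q^{-2}u^2)(1-\nu q^{-1}\mathsf bu+\nu^2q^{-2}u^2)
&&\text{(DIII-CI)}.
\end{align*}
By \eqref{eq:gamma}, each of these is $\prod_i(1-\gamma_iu)$.
\end{proof}

\section{Recovery of the radial operator}\label{sec:recovery}

We use the following results of Sergeev and Veselov
\cite[Theorems~5.6 and~5.8, Corollary~5.7]{SV09}, in the conventions of
\cite[Section~2.2]{AHL21}. They require $\sq^i\st^j\neq1$ for $i,j\geq0$
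not both zero, which holds here.
The algebra $\Lambda^A$ is generated by the sums
$\sum_{a>0}(t_a^{j/2}-t_a^{-j/2})x_a^j$, $j\geq1$.
It has a basis of super Macdonald polynomials $SP_\lambda$, homogeneous of
degree $|\lambda|$. They are indexed by the \emph{hook partitions}, those with
$\lambda_{n+1}\leq m$, and are unchanged when $(\sq,\st)$ is replaced by
$(\sq^{-1},\st^{-1})$. Let $D^A_{\sq,\st}$ be the operator \eqref{eq:D} with
$\cI=\{1,\dots,r\}$ and $g_a=1$, and put $\theta=t_1\cdots t_r$. Then
\begin{equation}\label{eq:SP}
D^A_{\sq,\st}SP_\lambda=\theta\,Y_\lambda(\sq,\st)SP_\lambda,\qquad
Y_\lambda(\sq,\st)=(1-\st^{-1})(\sq-1)
\sum_{(i,j)\in\lambda}\sq^{j-1}\st^{1-i}.
\end{equation}

\begin{lemma}\label{lem:generators}
The algebra $\Lambda$ is generated by the sums
$p_j=\sum_{a\in\cI}(t_a^{j/2}-t_a^{-j/2})x_a^j$, $j\geq1$.
\end{lemma}

\begin{proof}
Only the BC types need an argument. For $a\in\cI$,
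\begin{equation}\label{eq:difference}
\sT_ap_j-p_j=(1-\st^{-j})(\sq^j-1)\bigl(y_a^{-j}-\tau^{-2j}y_a^j\bigr),
\end{equation}
so $p_j\in\Lambda$. Let $f\in\Lambda$. By invariance under inversions, its
component of highest total degree is a polynomial.
This component lies in $\Lambda^A$, since \eqref{eq:quasi} is homogeneous.
It is therefore the top component of a polynomial in the $p_j$.
Subtract that polynomial and use induction on the degree.
\end{proof}

The next lemma propagates zeros along strings of divisors, a device
familiar from \cite{Cha02}.

\begin{lemma}\label{lem:maximal}
In the BC types, assume \eqref{eq:star}. Let $\mathcal M\subseteq\FF[\sL]$ be
a subspace stable under $D$ and under multiplication by $p_1$.
Then every $f\in\mathcal M$ satisfies \eqref{eq:quasi} and has the symmetries
required in the definition of $\Lambda$.
\end{lemma}

\begin{proof}
Let $a,b>0$ have opposite parity. Along the divisor $y_a=y_b$, only $A_a$ and
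$A_b$ have poles. These are simple, with opposite nonzero residues.
Since $Df$ is regular, \eqref{eq:quasi} follows.

Let $\varsigma$ be a transposition $x_a\leftrightarrow x_b$ of variables of equal
parity or, in the BC types, an inversion $x_a\mapsto x_a^{-1}$.
It commutes with $D$ and $p_1$, so $\mathcal N=(1-\varsigma)\mathcal M$ is stable
under both. Put $\partial_c=\sT_cp_1-p_1$.
The iterated commutators of $D$ with $p_1$ are
$\sum_cA_c\partial_c^j\sT_c$, $j\geq1$, and they preserve $\mathcal N$.
By Lagrange interpolation, for $f\in\mathcal N$ the function
\[
\Xi_a\sT_af,\qquad\text{where}\quad
\Xi_a=A_a\partial_a\prod_{c\in\cI,\,c\neq a}(\partial_a-\partial_c),
\]
lies in the ideal of $\FF[\sL]$ generated by $\mathcal N$.
By \eqref{eq:difference}, the denominators of $A_a$ cancel.
Up to a unit of $\FF[\sL]$,
\[
\Xi_a=\prod_{i=1}^4(1-\gamma_it_a^{1/2}x_a)
\prod_{c\neq\pm a}(1-t_cy_c/y_a)(\tau^2+y_ay_c).
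\]
In type AI-II, the term $\tau^{-2j}y_a^j$ is absent from \eqref{eq:difference},
and only the factors $1-t_cy_c/y_a$ remain.

For a transposition, let $\mathcal Z_j$ be the divisor $x_a=q_a^jx_b$.
For an inversion, let it be $x_a=\varepsilon q_a^j$, with $\varepsilon$ as in
\eqref{eq:star}. For $j\geq0$, $\Xi_a$ does not vanish identically on the
irreducible divisor $\mathcal Z_j$.
In the first case, the only factors that can be constant on $\mathcal Z_j$
have the nonzero values $1-t_aq_a^j$ and $\tau^2+t_a^{-1}q_a^{-j}$.
In the second case, this is \eqref{eq:star}.
So if $\mathcal N$ vanishes on $\mathcal Z_j$, it vanishes on
$\mathcal Z_{j+1}$. It vanishes on $\mathcal Z_0$, which $\varsigma$ fixes
pointwise. Hence $\mathcal N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Pi} and the definition of $\Omega$,
\begin{equation}\label{eq:resolvent}
\sum_\delta\bigl\langle P_\delta(1-u\Pi)^{-1}\cp_*\bigr\rangle
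=\mathsf m_0+\rho z^{-1}\bigl(1-\Omega(u)\bigr).
\end{equation}
The summand indexed by $\delta$ vanishes at $u=\infty$, and its poles satisfy
$u^2\in\FF^\times e^{2\delta}$. It is therefore the sum of the principal parts
of the right side at such poles.

By Proposition~\ref{prop:moments}, the only poles of $\Omega$ outside $\FF$ are
the simple poles $u=y_a^{-1}\in\FF^\times e^{\beta_a}$, $a\in\cI$.
At $u=y_a^{-1}=t_a^{1/2}x_a$, we have
\[
R_b=\frac{1-(t_at_b)^{1/2}x_a/x_b}{1-(t_a/t_b)^{1/2}x_a/x_b}\quad(b\neq a),
\qquad
\frac{R_{-a}}{(1-u^2)(1-\tau^2u^2)}=\frac1{(1-x_a^2)(1-q_ax_a^2)}.
\]
Hence the principal part of $\Omega$ there is $-A_a/(1-y_au)$.
Evaluating the summands of \eqref{eq:resolvent} at $u=0$ gives
\[
\langle P_{\beta_a}\cp_*\rangle=\rho z^{-1}A_a\quad(a\in\cI),
\]
and $\langle P_\delta\cp_*\rangle=0$ for every other $\delta\neq0$.
The sum over all $\delta$ is $\langle\cp_*\rangle=\epsilon(C)$.
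Now \eqref{eq:RadC} proves (i).

If $\Res c_{\ell,v}=0$, Proposition~\ref{prop:spectral} gives $\ell\sx yv=0$
for every $y\in U$. Specializing each $e^\mu$ to $1$ gives $c_{\ell,v}=0$.
Thus $\Res$ is injective.

In the BC types, $\log\prod_{a\in\cI}R_a=-\sum_{j\geq1}p_ju^j/j$.
By \eqref{eq:Omega}, each $p_j$ is a polynomial in
$\mathsf m_1,\mathsf m_2,\dots$. In type AI-II, expand at $u=\infty$ instead.
The left side of \eqref{eq:resolvent} becomes
$-\sum_{j\geq1}\mathsf m_{-j}u^{-j}$, while
$\log(\theta^{-1}\Omega)=\sum_{j\geq1}p_ju^{-j}/j$.
So each $p_j$ is a polynomial in $\mathsf m_{-1},\mathsf m_{-2},\dots$.
Lemmas~\ref{lem:momentspherical} and~\ref{lem:generators} complete the proof
of (ii).

By (i) and (ii), $\Res\cH^+$ is stable under $D$ and $p_1$.
In type AI-II, it consists of polynomials in $x_1,\dots,x_r$.
Lemma~\ref{lem:maximal} gives $\Res\cH^+\subseteq\Lambda$, which proves (iii).
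\end{proof}

\section{Elementary functions and eigenvalues}\label{sec:elementary}

By Schur--Weyl duality \cite{Mit06,LZZ20}, the $U_q(\gl(V))$-module
$V^{\tens d}$ is semisimple. Its simple constituents $L(\mu)$ are the nonzero
multiplicity spaces of the Hecke algebra modules indexed by partitions $\mu$
of $d$. Write $2\lambda=(2\lambda_1,2\lambda_2,\dots)$.

\begin{corollary}\label{cor:A}
In type AI-II, the coefficient space of $L(\mu)$ contains a nonzero spherical
function exactly when $\mu=2\lambda$ for a hook partition $\lambda$.
This function is unique up to a scalar, and can be normalized so that
\[
\Res\phi_\lambda=SP_\lambda(x;q^4,q^2).
\]
\end{corollary}

\begin{proof}
On $V^{\tens d}$, the element $C-\epsilon(C)$ acts as $zq^N$ times the sum of
the Jucys--Murphy elements \cite{Mor02}. Its eigenvalue on $L(\mu)$ is thus
\[
zq^N\sum_{(i,j)\in\mu}q^{2(j-i)}.
\]
These eigenvalues are distinct, since a partition is determined by its multiset
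of contents. By Theorem~\ref{thm:main}, the functions
$\phi_\lambda=\Res^{-1}SP_\lambda$ form a basis of $\cH^+$.
Here $\theta=q^{2N}$. By \eqref{eq:SP}, $C-\epsilon(C)$ acts on $\phi_\lambda$ by
\[
q^Nz^{-1}Y_\lambda(q^4,q^2)
=zq^N(1+q^2)\sum_{(i,j)\in\lambda}q^{4(j-1)-2(i-1)}
=zq^N\sum_{(i,j)\in2\lambda}q^{2(j-i)}.
\]
Hence $\phi_\lambda$ lies in the coefficient space of $L(2\lambda)$.
\end{proof}

In the BC types, put $\Gamma=\tau^{-2}\gamma_1\gamma_2\gamma_3\gamma_4$ and
\[
\mathsf e_\lambda
=\Gamma\theta^2Y_\lambda(\sq,\st)-Y_\lambda(\sq^{-1},\st^{-1}).
\]
Call a hook partition $\lambda$ \emph{nonresonant} if
$\mathsf e_\mu\neq\mathsf e_\lambda$ for every other hook partition $\mu$ with
$|\mu|\leq|\lambda|$.

\begin{corollary}\label{cor:BC}
Consider a BC type satisfying \eqref{eq:star}.
\begin{enumerate}
\item[(i)] For nonresonant $\lambda$, there is a unique eigenfunction
$SK_\lambda\in\Lambda$ of $D$ with top component $SP_\lambda$.
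This super Koornwinder polynomial has eigenvalue $\mathsf e_\lambda$.
It is the restriction of a unique spherical function, which is an eigenfunction
of $C$.
\item[(ii)] Let $\phi\neq0$ be a spherical coefficient of a simple module.
Then $\Res\phi\in\Lambda$ and $D\Res\phi=\mathsf e_\lambda\Res\phi$ for a hook
partition $\lambda$ with $|\lambda|=\deg\Res\phi$.
If $\lambda$ is nonresonant, then $\Res\phi\in\FF^\times SK_\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $D$ preserves $\Lambda$.
Filter $\Lambda$ by total degree. The proof of Lemma~\ref{lem:generators}
identifies the associated graded algebra with $\Lambda^A$.
Scale $x_1,\dots,x_r$ simultaneously to infinity in \eqref{eq:D}.
This shows that $D$ respects the filtration and induces
\[
\Gamma\theta\,D^A_{\sq,\st}-\theta\,D^A_{\sq^{-1},\st^{-1}}
\]
on $\Lambda^A$. By \eqref{eq:SP}, the induced operator acts on $SP_\lambda$ by
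$\mathsf e_\lambda$. For nonresonant $\lambda$, this is a simple eigenvalue of
$D$ on the part of $\Lambda$ of degree at most $|\lambda|$.
Both assertions now follow from Theorem~\ref{thm:main}, since $C$ acts on a
simple module by a scalar.
\end{proof}

Resonances do occur. For example, $\mathsf e_{(1)}=\mathsf e_\varnothing$ in
types AIII and BDI-CII when $N=0$.
At a resonance, Theorem~\ref{thm:main} still identifies the generalized
eigenspaces of $C$ with those of $D$, including their Jordan structure.
It does not say which eigenfunctions come from simple modules.

Finally, the operators $\mathcal R_y$ of Proposition~\ref{prop:spectral}
are unique. Indeed, $\Res\cH$ contains every power of $p_1$, and the functions
$\sT_\delta p_1$ are pairwise distinct, so the Vandermonde argument of
\cite[Lemma~6.1]{Han26} applies.
The map $y\mapsto\mathcal R_y$ is therefore a homomorphism on the even centre
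of $U$. In all four types, its image is a commutative algebra of difference
operators commuting with $D$.

\end{document}
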